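\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Computing a Deep Regression Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in general position in $\R^d$, for fixed $d\ge3$, we find a
hyperplane of maximum regression depth in expected time $O(n^{d-\delta})$,
where $\delta>0$ depends only on $d$. We also find, with high probability, a
hyperplane of depth at least $\lceil n/(d+1)\rceil$ in expected time
$O(n^{\lfloor d/2\rfloor+\epsilon})$, which is nearly linear in $\R^3$.
The best previous bound for either problem was $O(n^d)$.
\end{abstract}

\section{Introduction}

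Rousseeuw and Hubert~\cite{RH} proposed judging a linear fit by its
\emph{regression depth}: the number of observations that must be deleted
before the fit can be turned to a vertical position without touching any
observation. A deepest hyperplane plays the role in regression that the
median plays in one dimension. Amenta, Bern, Eppstein, and Teng~\cite{ABET}
and Mizera~\cite{Miz} proved that any $n$ points in $\R^d$ admit a hyperplane
of depth at least $\lceil n/(d+1)\rceil$, and the fraction $1/(d+1)$ cannot
be raised. Both proofs are topological.

In the plane, the catline of Hubert and Rousseeuw~\cite{HR} attains depth
$\lceil n/3\rceil$ and takes linear time to compute, and Langerman and
Steiger~\cite{LS} find a deepest line in time $O(n\log n)$. For $d\ge3$,
van Kreveld et al.~\cite{vK} find a deepest hyperplane in time $O(n^d)$ by
exploring the whole dual arrangement. To our knowledge this bound, from 1999,
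has not been improved, even if one asks only for depth
$\lceil n/(d+1)\rceil$. Linear time suffices if an error of $\epsilon n$ in
the depth is acceptable~\cite{SW}. For the analogous problem of maximizing
Tukey depth, Chan~\cite{Chan} obtained expected time $O(n^{d-1})$, but his
method relies on the convexity of Tukey depth regions. Regression depth
regions need not be convex.

Bern and Eppstein~\cite{BE2} extended regression depth to flats of every
dimension. In~\cite{BE1} they showed that the depth of a \emph{given} flat of
intermediate dimension can be computed in time $O(n^{d-2}+n\log n)$, compared
with $O(n^{d-1}+n\log n)$ for a hyperplane. They left open two questions
about \emph{finding} a good fit~\cite{BE2}. Can a deepest flat be found
faster? Is it easier to find a flat that merely has the depth guaranteed to
exist?

This paper takes up both questions for hyperplanes, in every fixed dimension.
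We find a deepest hyperplane in expected time $O(n^{d-\delta})$
(Theorem~\ref{deepest}). We find one of depth at least $\lceil n/(d+1)\rceil$
in expected time $O(n^{\lfloor d/2\rfloor+\epsilon})$ for any fixed
$\epsilon>0$ (Theorem~\ref{guaranteed}). The latter is less than the best
known time for checking the answer, and in $\R^3$ it replaces $O(n^3)$ by
$O(n^{1+\epsilon})$. The first algorithm is always correct, and the second is
correct with high probability. Our $\delta$ is very small, we assume general
position, and we do not treat flats of lower dimension.

\section{Definitions}

We work on the real RAM, with $d\ge3$ fixed. Write the $i$th observation as
$(x_i,y_i)$, where $x_i\in\R^d$ consists of a $1$ followed by the $d-1$
explanatory variables. A fit is a point $z\in\R^d$, with residuals
$e_i(z)=y_i-x_i\cdot z$. The hyperplanes $e_i=0$ form the dual arrangement.
\emph{General position} means that any $d$ of the $x_i$ are linearly
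independent and that no $d+1$ of these hyperplanes share a point.

\begin{defn}
For a point $z$ and a direction $u\ne0$, let
\[
S(z,u)=\{\,i: e_i(z)\,(x_i\cdot u)\ge0\,\}.
\]
The {\bf depth} of $z$ is $\depth(z)=\min_u|S(z,u)|$. A direction attaining
the minimum is a {\bf witness} for $z$.
\end{defn}

In the primal, $S(z,u)$ consists of the observations in a closed double wedge
between the fit and a vertical hyperplane. In the dual, it consists of the
hyperplanes that meet, or are parallel to, the ray from $z$ in direction $u$.
A small perturbation of $u$ cannot enlarge $S(z,u)$, so a witness can be
chosen generic. Moving $z$ from a face of the arrangement to the boundary of
that face cannot shrink $S(z,u)$, so some vertex has maximum depth.

\begin{defn}
The {\bf distance} $\dist(z,z')$ between two points is the number of $i$ for
which $e_i(z)$ and $e_i(z')$ have different signs in $\{-,0,+\}$. The
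distance $\dist(u,u')$ between two directions is defined in the same way from
$x_i\cdot u$ and $x_i\cdot u'$.
\end{defn}

Both distances obey the triangle inequality, and
\begin{equation}\label{lip}
|S(z,u)\,\triangle\,S(z',u')|\le\dist(z,z')+\dist(u,u').
\end{equation}
In particular, $|\depth(z)-\depth(z')|\le\dist(z,z')$. Throughout, $D=d+1$
and $\nu=n/D$. We assume that $n$ exceeds a suitable constant, since smaller
inputs can be solved by brute force.

\section{Reduction to Frames}

A point whose depth is well above $\nu$ can be found from a small sample.
The difficulty lies in inputs where there is little to spare. We show that
such inputs are rigid enough for us to close in on a solution.

\begin{defn}
A {\bf $\sigma$-frame} consists of a point $z$, its {\bf apex}, and
directions $u_0,\dots,u_d$ such that $0\in\conv\{u_0,\dots,u_d\}$ and
$|S(z,u_j)|\le\nu+\sigma$ for all $j$. Its {\bf class} $K_j$ is the set of
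indices that lie in $S(z,u_j)$ and in no other $S(z,u_l)$.
\end{defn}

Whenever $0\in\conv\{u_j\}$, the sets $S(z,u_j)$ cover all $n$ indices.
Hence in a $\sigma$-frame at most $D\sigma$ indices belong to no class, and
\begin{equation}\label{size}
\nu-d\sigma\le|K_j|\le\nu+\sigma .
\end{equation}
Our first lemma adapts the topological existence proofs of~\cite{ABET,Miz}.

\begin{lemma}\label{exists}
There are a point $z^*$ and a number $\sigma^*\ge0$ such that
$\depth(z^*)=\nu+\sigma^*$ and $z^*$ is the apex of a $(\sigma^*+d)$-frame.
\end{lemma}

\begin{proof}
If $i\in S(z,z)$ then $|x_i\cdot z|\le|y_i|$, and any $d$ such inequalities
confine $z$ to a bounded set. So $|S(z,z)|<d$ on the boundary of a large cube
$Q$ centered at the origin. Cut $Q$ by the arrangement and take the
barycentric subdivision. For a vertex $v$ of the subdivision, let $u(v)=v$ if
$v\in\partial Q$, and let $u(v)$ be a witness for $v$ otherwise. The piecewise
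linear extension of $u$ is the identity on $\partial Q$, so it has a zero.

Thus $0\in\conv\{u(v_0),\dots,u(v_m)\}$, where $m\le d$ and the $v_j$ are the
barycenters of a chain of faces $F_0\subset\dots\subset F_m$. Put $z^*=v_0$.
For every direction $u$,
\[
S(v_m,u)\subseteq S(v_j,u)\subseteq S(z^*,u).
\]
The sets $S(v_j,u(v_j))$ therefore cover all indices, and one of them has size
at least $\nu>d$. Its vertex $v_j$ is not on $\partial Q$, so
$\depth(z^*)\ge\depth(v_j)\ge\nu$. Moreover, each of these sets has size at
most $\depth(z^*)$, and replacing $v_j$ by $z^*$ adds at most $d$ indices.
The directions $u(v_j)$, with repetitions if $m<d$, give the frame.
\end{proof}

We fix $z^*$ and $\sigma^*$ from now on. The algorithm does not know them.

\begin{lemma}\label{perron}
Let $u_0,\dots,u_d$ and $g_0,\dots,g_d$ be vectors in $\R^d$ with
$u_l\cdot g_j<0$ whenever $l\ne j$. If one of the two families has $0$ in its
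convex hull, then each family spans $\R^d$ and has a linear dependency with
all coefficients positive.
\end{lemma}

\begin{proof}
Let $M=(u_l\cdot g_j)$. For large $\lambda$, the matrix $\lambda I-M$ is
positive and has a nonnegative left or right eigenvector with eigenvalue
$\lambda$. By Perron's theorem, $\lambda$ is a simple eigenvalue with positive
left and right eigenvectors. So $M$ has rank $d$, both families span $\R^d$,
and the two positive null vectors of $M$ are the required dependencies.
\end{proof}

A \emph{transversal} of a frame consists of one index from each class. If
$i\in K_j$, then $g_i=e_i(z)\,x_i$ satisfies $u_l\cdot g_i<0$ for all
$l\ne j$. By Lemma~\ref{perron}, the vectors $g_i$ of any transversal span
$\R^d$ and have a positive dependency.

\begin{lemma}\label{directions}
Consider a $\sigma$-frame with apex $z$ and $\sigma<\nu/d$. For every
direction $u$ there is a $j$ with $K_j\subseteq S(z,u)$. For any such $j$, and
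any point $z'$ with $|S(z',u)|\le\nu+\sigma$,
\[
\dist(u,u_j)\le 2D\sigma+\dist(z,z')+3d .
\]
\end{lemma}

\begin{proof}
If there were no such $j$, some transversal would have $u\cdot g_i<0$ for all
of its indices, contrary to the positive dependency. By (\ref{lip}) and
(\ref{size}), $S(z,u)$ has at most $D\sigma+\dist(z,z')$ indices outside
$K_j$, and $S(z,u_j)$ has at most $D\sigma$. An index counted by
$\dist(u,u_j)$ lies in exactly one of these two sets, unless one of $e_i(z)$,
$x_i\cdot u$, $x_i\cdot u_j$ is zero. That happens for at most $3d$ indices.
\end{proof}

The next lemma says that two frames cannot lie at an intermediate distance
from each other. The classes, and the matching between the classes of two
frames, are analogues of the cones and the Bijection Lemma that Magazinov and
P\'or~\cite{MP} use for measures of Tukey depth near $1/(d+1)$. The additional
point here is that the indices that change sign cannot trade classes around a
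cycle.

\begin{lemma}\label{rigid}
Let $C=2D^3$. There is a constant $c>0$ with the following property. If two
$\sigma$-frames $(z;u_0,\dots,u_d)$ and $(z';u'_0,\dots,u'_d)$ satisfy
$\sigma\le cn$ and $\dist(z,z')\le cn$, then $\dist(z,z')\le C\sigma$.
Moreover, after renumbering the second frame,
$\dist(u_j,u_j')\le(2D+C)\sigma+3d$ for all $j$.
\end{lemma}

\begin{proof}
Let $A$ be the set of indices counted by $\dist(z,z')$, and put $t=|A|$.
Choose $c$ small enough that $\nu-d\sigma>D(D\sigma+t)$.

By Lemma~\ref{directions}, each $S(z,u_j')$ contains a class $K_{\pi(j)}$ of
the first frame, and it has at most $D\sigma+t$ other indices. The sets
$S(z,u'_j)$ cover everything, so a class missed by $\pi$ would have size at
most $D(D\sigma+t)$, contradicting (\ref{size}). Thus $\pi$ is a permutation,
and we renumber to make it the identity. The bound on $\dist(u_j,u_j')$ will
follow from Lemma~\ref{directions} once we show $t\le C\sigma$.

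Let $K'_j$ be the classes of the second frame, and let $P$ be the set of
indices that have a class in both frames. At most $2D\sigma$ indices are
outside $P$. An index in $(K_j\cap P)\setminus A$ lies in $S(z',u_j')$ and
hence in $K_j'$. Such an index exists for every $j$, because
$|K_j|>D\sigma+t$. For $i\in P\cap A$, the residuals $e_i(z)$ and $e_i(z')$ are
nonzero and have opposite signs. Form a directed multigraph on
$\{0,\dots,d\}$ with an edge $j\to l$ for each $i\in A\cap K_j\cap K_l'$.

We claim that this graph has no directed cycle, not even a loop. Suppose that
a simple cycle passes through the set $J$ of nodes. Take the indices of its
edges, together with one index from $(K_j\cap P)\setminus A$ for each
$j\notin J$. These $d+1$ indices form a transversal of both frames. Their
vectors $x_i$ have a unique dependency up to scale. Up to a global sign, its
coefficients have the signs of the $e_i(z)$, and also the signs of the
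$e_i(z')$. These two patterns are opposite on the cycle and equal off it, so
$J$ must contain every node. But then every index of the transversal satisfies
\[
g_i\cdot(z'-z)=e_i(z)\bigl(e_i(z)-e_i(z')\bigr)>0,
\]
contradicting the positive dependency of the $g_i$. This proves the claim.

The outdegree of node $j$ minus its indegree is $|K_j\cap P|-|K'_j\cap P|$.
Both terms lie between $\nu-d\sigma-D\sigma$ and $\nu+\sigma$, so the
difference is at most $2D\sigma$. An acyclic graph with these degrees
decomposes into at most $2D^2\sigma$ paths, each with at most $d$ edges. Hence
$t\le 2dD^2\sigma+2D\sigma\le C\sigma$.
\end{proof}

\section{Holes in the Arrangement}

For the deepest point we need a different fact: a simplex that contains many
vertices of the arrangement contains many that are far from deepest. All
simplices below are closed and $d$-dimensional. Let $X(\Delta)$ be the number
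of arrangement vertices interior to $\Delta$, and let $M(\Delta)$ be the
maximum depth of a point of $\Delta$.

We use the zone theorem~\cite{ESS}: in an arrangement of $m$ hyperplanes in
$\R^d$, the closed cells that meet a given hyperplane have $O(m^{d-1})$
vertices in total. The sampling argument of Clarkson and Shor~\cite{CS}
extends it as follows.

\begin{lemma}\label{zone}
There is a constant $Z\ge1$ such that, if $\Delta$ meets at most $m$
hyperplanes and $1\le k\le m$, then at most $Zkm^{d-1}$ vertices in $\Delta$
are within distance $k$ of a point of $\partial\Delta$.
\end{lemma}

\begin{proof}
Sample each hyperplane that meets $\Delta$ with probability $p=1/(2k)$.
Consider such a vertex $v$ and its segment to $\partial\Delta$. With
probability at least $p^d(1-p)^k\ge p^d/2$, the $d$ hyperplanes through $v$
are sampled and no other hyperplane meeting the segment is. In that case $v$
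belongs to the zone, in the sample, of the hyperplane of a facet of $\Delta$.
These $d+1$ zones have $O((m/k)^{d-1})$ vertices in expectation.
\end{proof}

The vertex count in the next proof is the one that Chazelle and
Welzl~\cite{CW} use for balls in the crossing distance.

\begin{lemma}\label{hole}
For each $\rho\in(0,1)$ there is a $\gamma\in(0,\frac12)$ such that the
following holds for all large $m$. If $\Delta$ meets at most $m$ hyperplanes
and $X(\Delta)\ge\rho m^d$, then at least $\gamma m^d$ vertices interior to
$\Delta$ have depth at most $M(\Delta)-\rho m/(10Z)$.
\end{lemma}

\begin{proof}
Put $k=\lfloor\rho m/(2Z)\rfloor$. By Lemma~\ref{zone}, some vertex $v$ in
$\Delta$ is at distance more than $k$ from all of $\partial\Delta$. Distance
from $v$ is nondecreasing along each ray from $v$, so every point within
distance $k$ of $v$ is interior to $\Delta$.

Follow the ray from $v$ in the direction of a generic witness. The distance
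from $v$ grows in steps of at most $d$, so the ray has a point $w$, on no
hyperplane, with $k/2-d\le\dist(v,w)\le k/2$. The rest of the ray avoids the
hyperplanes already passed. Hence
\[
\depth(w)\le M(\Delta)-k/2+d .
\]

Let $t=\lfloor k/(4d)\rfloor$. From $w$, follow a generic ray and stop at any
one of the first $t$ hyperplanes that it crosses. Continue along a generic ray
inside that hyperplane, stop at any one of the first $t$ new hyperplanes, and
proceed in the same way inside the intersection, for $d$ steps in all. Each
step starts within distance $k/2+(d-1)t\le k-t$ of $v$, so its ray crosses at
least $t$ hyperplanes before leaving $\Delta$. By general position it crosses
them one at a time.

The $t^d$ walks end at vertices within distance $k/4$ of $w$, and at most $d!$
walks end at any one vertex. These vertices are interior to $\Delta$ and have
depth at most $M(\Delta)-k/4+d$, which for large $m$ is at most
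$M(\Delta)-\rho m/(10Z)$.
\end{proof}

\section{Algorithms}

\subsection{The guaranteed depth}

We begin with a subroutine for searching near a frame. It uses two standard
facts about $m$ points in general position in dimension at most $d$, and the
closed halfspaces that contain at most $k$ of them.
\begin{itemize}
\item The boundaries of these halfspaces induce
$O(m^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil})$ sign vectors on the
points~\cite{CS}. They can be listed, each with a halfspace and its contents,
in expected time $m^{\lfloor d/2\rfloor}(k\log m)^{O(1)}$~\cite{Mul,ABMS}.
\item By the shallow cutting lemma~\cite{Mat}, there is a constant $b=b(d)$
such that, for any fixed $r\ge2$ and for $m\ge brk$, we can find in time $O(m)$
at most $b\,r^{\lfloor d/2\rfloor}$ subsets, each of at most $m/r$ points,
such that the contents of each of these halfspaces lie in one of the subsets.
\end{itemize}

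\begin{lemma}\label{search}
Suppose we are given an arrangement of $N$ of the hyperplanes, a point $z$, a
direction $u$, and radii $\kappa_1,\kappa_2\le\kappa$. Measure distances and
the sets $S$ in this arrangement. In expected time
$O(N^{\lfloor d/2\rfloor+\epsilon}\kappa^{O(1)})$ we can list a point $z'$
from each face within distance $\kappa_1$ of $z$, and find for each $z'$ the
minimum of $|S(z',u')|$, with a minimizer, subject to
$\dist(u,u')\le\kappa_2$.
\end{lemma}

\begin{proof}
Perturb $z$ and $u$ to generic $z^\circ$ and $u^\circ$, and let $k=\kappa+d$.
The indices at which $z'$ differs in sign from $z^\circ$ form the set
\[
A(z')=\{\,i:(z'-z^\circ)\cdot x_i/e_i(z^\circ)\ge1\,\}.
\]
This set is cut from the points $x_i/e_i(z^\circ)$ by a halfspace avoiding the
origin, a condition we can recognize by including the origin as one more
point. Likewise, the indices at which $u'$ differs from $u^\circ$ are cut by a
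halfspace from the points $x_i/(u^\circ\cdot x_i)$, which lie in a
$(d-1)$-flat. For the relevant $z'$ and $u'$ these sets have size at most $k$.
So the first fact lists all relevant $z'$ and $u'$. We store each sign vector
by its differences from that of $z^\circ$ or $u^\circ$.

Apply the second fact recursively to the points $x_i/e_i(z^\circ)$. This gives
a tree of index sets, with leaves of size $O(k)$, in which each $A(z')$ is
contained in all sets along some root-to-leaf path. At a node $H$, group the
listed directions $u'$ by their signs on $H$, and keep from each group one
direction minimizing $|S(z^\circ,u')|$. If $A(z')\subseteq H$, then
$|S(z',u')|-|S(z^\circ,u')|$ depends only on the group of $u'$. So a minimizer
for $z'$ is among the directions kept at $H$.

A node of size $m$ keeps $m^{\lfloor d/2\rfloor}k^{O(1)}$ directions, and we
obtain its list by sorting its parent's list. Level $\ell$ has at most
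$(b\,r^{\lfloor d/2\rfloor})^\ell$ nodes, each of size at most $N/r^\ell$. It
therefore costs $b^\ell N^{\lfloor d/2\rfloor}(k\log N)^{O(1)}$, and
$b^{\log_rN}\le N^{\epsilon/2}$ for a large constant $r$. Finally, for each
$z'$ we descend to a leaf containing $A(z')$ and try its $k^{O(1)}$ directions.
\end{proof}

The algorithm works in rounds, halving a scale $\sigma$ each time. It keeps a
list of $\sigma$-frames. Until it has output an answer, it maintains the
following invariant:
\begin{quote}
$\sigma^*+d\le\sigma$, and some frame in the list has its apex within distance
$C\sigma$ of $z^*$.
\end{quote}
Put $B=2D+4C+1$. The initial scale is a constant multiple of $n$, small enough
that $5C\sigma\le cn$ and $(4BD+d)\sigma<\nu$.

Each round draws a fresh sample $R$, taking each index with probability
$p=\min\{1,a\log n/\sigma\}$, and estimates the size of a set $T$ by
$|T\cap R|/p$. Let $\eta>0$ be a constant and let $a$ be large enough in terms
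of $\eta$. By Chernoff's bound, with high probability the error is at most
$\eta\max\{|T|,\sigma\}$ for all sets $T$ in any family of polynomial size that
is fixed before sampling. There are only $n^{O(1)}$ sign vectors of points and
directions, so this covers every set that we estimate. We assume below that
these error bounds hold.

\paragraph{Initialization.}
At the initial scale, $|R|=O(\log n)$, and we can make every estimate of a
distance or of some $|S(z,u)|$ accurate to within $\sigma/10$. Choose a point
in each face of the sample arrangement and estimate its depth by brute force.
If some estimate is at least $\nu+\sigma/10$, output that point. Otherwise the
estimate for the face containing $z^*$ shows that $\sigma^*<\sigma/5$, so
$\sigma^*+d\le3\sigma/10$.

In that case, look at each chosen point $z$ for directions with $\sum u_j=0$
such that every $|S(z,u_j)|$ has estimate at most $\nu+4\sigma/10$. This takes
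one linear program for each $D$-tuple of sign vectors of directions on $R$.
Keep one solution per point, if there is one. Each solution is a
$\sigma$-frame. By Lemma~\ref{perron}, the directions of the frame at $z^*$ can
be scaled to sum to zero, so the face containing $z^*$ yields a solution. Its
chosen point is within distance $\sigma/10$ of $z^*$. Thus the invariant holds,
with a list of $\log^{O(1)}n$ frames.

\paragraph{A round with $\sigma\ge10d$.}
Take $\eta=1/(80(B+C))$, and process each frame $(z;u_0,\dots,u_d)$ as follows.
Call $z'$ a \emph{candidate} if its estimated distance from $z$ is at most
$2C\sigma$. Call $u'$ a \emph{$j$-candidate} if its estimated distance from
$u_j$ is at most $2B\sigma$. Every point within distance $C\sigma$ of $z$ is a
candidate, and every candidate is within distance $4C\sigma$. The same holds
for $j$-candidates, with $B\sigma$ and $4B\sigma$.

Compute $|S(z,u_j)|$ exactly. For a candidate $z'$ and a $j$-candidate $u'$,
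estimate $|S(z',u')|$ by
\[
|S(z,u_j)|+\frac{|S(z',u')\cap R|-|S(z,u_j)\cap R|}{p}.
\]
By (\ref{lip}), each of the two set differences between $S(z',u')$ and
$S(z,u_j)$ has size at most $4(B+C)\sigma$. The error is therefore at most
$\sigma/10$. Let $\varphi_j(z')$ be the least estimate over all $j$-candidates.
It depends only on the face of the sample arrangement that contains $z'$, and
Lemma~\ref{search} computes it for all candidates with $\kappa=O(\log n)$. We
then apply the first of these rules that is applicable.
\begin{enumerate}
\item If a candidate $z'$ has $\varphi_j(z')\ge\nu+\sigma/10$ for all $j$,
output $z'$ and stop.
\item If a candidate $z'$ has $\varphi_j(z')\le\nu+4\sigma/10$ for all $j$,
replace the frame by $z'$ and the minimizing directions $u_0',\dots,u_d'$.
\item Otherwise discard the frame.
\end{enumerate}

Rule 1 is correct. If $\depth(z')<\nu$, then by Lemma~\ref{directions} a
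witness for $z'$ is within distance $2D\sigma+4C\sigma+3d\le B\sigma$ of some
$u_j$. It is then a $j$-candidate, and $\varphi_j(z')<\nu+\sigma/10$.

Rule 2 produces a $(\sigma/2)$-frame. The error bound gives
$|S(z',u_j')|\le\nu+\sigma/2$. At most $4BD\sigma<\nu-d\sigma$ indices
distinguish some $u'_j$ from the corresponding $u_j$, so the old frame has a
transversal avoiding all of them. The vectors $g_i$ of this transversal have a
positive dependency, and $u_l'\cdot g_i<0$ for $i\notin K_l$.
Lemma~\ref{perron} now gives $0\in\conv\{u_j'\}$.

To check the invariant, suppose that nothing is output, and consider a frame
whose apex is within distance $C\sigma$ of $z^*$. Then $z^*$ is a candidate,
and $\varphi_j(z^*)\ge\nu+\sigma^*-\sigma/10$ for all $j$. Since Rule 1 did not
apply, $\sigma^*<\sigma/5$, and so $\sigma^*+d\le3\sigma/10$. By
Lemma~\ref{rigid}, the frame at $z^*$ contains a $j$-candidate for each $j$.
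Hence $\varphi_j(z^*)\le\nu+4\sigma/10$ for all $j$, and Rule 2 applies. The new
apex is within distance $5C\sigma\le cn$ of $z^*$, and both points are apexes of
$(\sigma/2)$-frames. By Lemma~\ref{rigid} again, their distance is at most
$C\sigma/2$.

\paragraph{The last round.}
When $5d\le\sigma<10d$ we have $p=1$, so all estimates are exact. We output any
candidate with $\varphi_j\ge\nu$ for all $j$. The argument for Rule 1 shows
that its depth is at least $\nu$. Such a candidate exists, since $z^*$ is one.

There are $O(\log n)$ rounds, each making $\log^{O(1)}n$ calls to
Lemma~\ref{search} with $N\le n$. Depth is an integer, so we have proved the
following.

\begin{theorem}\label{guaranteed}
Fix $d\ge3$ and $\epsilon>0$. Given $n$ points in general position in $\R^d$,
a randomized algorithm with expected time $O(n^{\lfloor d/2\rfloor+\epsilon})$
returns a hyperplane that, with high probability, has regression depth at least
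$\lceil n/(d+1)\rceil$.
\end{theorem}

\subsection{The maximum depth}

To maximize depth we subdivide the dual space recursively and discard the
simplices that cannot contain the optimum. As in Chazelle's hierarchical
cuttings~\cite{Cha}, the number of children of a simplex will depend on the
number of vertices inside it.

\begin{lemma}\label{cut}
For each integer $r\ge2$ there is an $L\ge1$, with $L=O(\log^dr)$, such that
the following holds for all large $m$. Given a simplex $\Delta$ and the at most
$m$ hyperplanes meeting it, we can triangulate $\Delta$ in expected time
$O_r(m)$ into $O_r(1)$ simplices, each meeting at most $m/r$ hyperplanes. The
expected number of simplices is at most $L\,(r^{d-1}+r^dX(\Delta)/m^d)$.
\end{lemma}

\begin{proof}
Sample each hyperplane with probability $s/m$, where $s$ is a large constant
times $r\log r$. Take the barycentric subdivision of the complex that the
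sample cuts out of $\Delta$. By the $\epsilon$-net theorem~\cite{HW} and
Markov's inequality, with probability at least $1/2$ the sample has size at most
$4s$ and the interior of each simplex meets at most $m/(2r)$ hyperplanes. We
repeat until this happens. A hyperplane that meets a simplex but not its
interior passes through one of its corners, so there are at most $d(d+1)$ such
hyperplanes.

Each vertex of the complex lies on at most $2d+1$ hyperplanes, counting those
that bound $\Delta$. Hence the number of simplices is proportional to the
number of these vertices. There are $O(s^{d-1})$ of them on $\partial\Delta$.
Even after conditioning on success, the expected number in the interior is at
most $2(s/m)^dX(\Delta)$.
\end{proof}

We also need to evaluate depth inside a simplex without looking at all $n$
hyperplanes. Let $H(\Delta)$ be the set of indices of the at most $m$
hyperplanes that meet $\Delta$. For $z\in\Delta$, the count
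$|S(z,u)\setminus H(\Delta)|$ does not depend on $z$. The hyperplanes
$x_i\cdot u=0$, for $i\in H(\Delta)$, divide the space of directions into
$O(m^{d-1})$ cells. We store the adjacency graph of these cells, with each edge
labeled by the index that it crosses. At each cell we store the minimum of
$|S(z,u)\setminus H(\Delta)|$ over the generic directions $u$ in that cell.

Given $z\in\Delta$, one traversal of this graph finds
$|S(z,u)\cap H(\Delta)|$ for every cell, at constant cost per edge. Adding the
stored values and minimizing gives $\depth(z)$ in time $O(m^{d-1})$. The
structure for a simplex $\Delta'\subset\Delta$ can be derived in the same time.
A traversal adds to each stored value the contribution of
$H(\Delta)\setminus H(\Delta')$. We then contract the edges with labels in that
set, remove duplicate edges, and keep the minimum value in each merged cell.

The recursion starts with $m=n$ and a simplex containing all vertices. Its graph
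takes time $O(n^{d-1})$ to build~\cite{EOS}, and its stored values are zero. The
simplex itself can be found in time $O(n^{d-1}\log n)$: in each 2-flat formed by
$d-2$ hyperplanes, a bounding box of the vertices is determined by pairs of lines
that are consecutive in slope order.

To process $\Delta$, split it by Lemma~\ref{cut} and compute the depth of one
point in each child. Discard every child whose value is more than $m/r$ below
the best of these values, and recurse on the others with $m/r$ in place of $m$.
Once $m$ falls below a constant, evaluate all vertices in the simplex. Two points
in the same child differ in depth by at most $m/r$. Hence no child containing a
deepest vertex is discarded, and every point of a surviving child has depth at
least $M(\Delta)-3m/r$.

It remains to count the survivors. Fix $r$ so large that $r>240ZL$, which is
possible because $L=O(\log^dr)$. Put $\rho=1/(8L)$, and take $\gamma$ from
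Lemma~\ref{hole}. Then $3m/r<\rho m/(10Z)$. If $X(\Delta)\ge\rho m^d$, the
vertices supplied by Lemma~\ref{hole} lie in no surviving child, and there are at
least $\gamma m^d\ge\gamma X(\Delta)$ of them. So whether or not
$X(\Delta)\ge\rho m^d$, the surviving children $\Delta'$ satisfy
\[
\sum X(\Delta')\le(1-\gamma)X(\Delta)+\gamma\rho m^d .
\]
Let $\alpha=\gamma/(2L)$, and give $\Delta$ the weight $\xi+\alpha$, where
$\xi=X(\Delta)/m^d$. By Lemma~\ref{cut}, the expected total weight of its
surviving children is at most
\begin{align*}
r^d\bigl((1-\gamma)\xi+\gamma\rho\bigr)+\alpha L\,(r^{d-1}+r^d\xi)
&\le r^d\Bigl(\bigl(1-\tfrac\gamma2\bigr)\xi+\tfrac\alpha4+\tfrac\alpha8\Bigr)\\
&\le\bigl(1-\tfrac\gamma2\bigr)\,r^d\,(\xi+\alpha).
\end{align*}
Define $\delta\in(0,1)$ by $r^{-\delta}=1-\gamma/2$. The root has weight at most
$1+\alpha$, and every simplex has weight at least $\alpha$. So in expectation
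$O(r^{(d-\delta)\ell})$ simplices survive at level $\ell$. Each costs
$O((n/r^\ell)^{d-1})$, and the total over $\ell\le\log_rn$ is $O(n^{d-\delta})$.
This completes the proof of our second theorem.

\begin{theorem}\label{deepest}
For every $d\ge3$ there is a $\delta>0$ such that a hyperplane of maximum
regression depth for $n$ points in general position in $\R^d$ can be found in
expected time $O(n^{d-\delta})$.
\end{theorem}

We do not know whether $\delta$ can be raised to $1$, or whether the time in
Theorem~\ref{guaranteed} can be made nearly linear for $d\ge4$.

\end{document}
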